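\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\congsymp}{\cong_{\mathrm{symp}}}
\newcommand{\congcont}{\cong_{\mathrm{cont}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hJ}{\widehat J}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

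\title[Symplectization rigidity for open books]{The Three-Dimensional Symplectization Question for Pseudo-Anosov Open Books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that each of two closed contact three-manifolds is either overtwisted or supported by an open book with pseudo-Anosov monodromy having no fractional Dehn twist coefficient of the form $1/n$, $n\ge1$. We prove that their symplectizations are symplectomorphic only if they are contactomorphic. This extends Iida's theorem on pairs of overtwisted structures. If the first structure is a tight one of this kind, or has an Anosov Reeb flow with orientable foliations, the conclusion also holds when the second is an arbitrary hypertight structure. The proof recovers the link type of the binding from the symplectization and uses no classification of tight contact structures on the manifolds concerned.
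\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\xi=\ker\alpha$ be a positive cooriented contact structure on a closed connected oriented three-manifold $Y$. Up to symplectomorphism, the manifold
\[
  S(Y,\xi)=\bigl(\R_t\times Y,\ d(e^t\alpha)\bigr)
\]
is independent of $\alpha$. It is called the symplectization of $(Y,\xi)$. In dimensions five and higher, Courte showed that the symplectization need not determine even the underlying smooth manifold \cite{Courte}. In dimension three one has the following problem \cite[Problem~40]{MS}.

\begin{question}[Three-dimensional symplectization question]\label{q:main}
Must two closed contact three-manifolds be contactomorphic if there is a symplectomorphism, exact or not, between their symplectizations?
\end{question}

Iida proved that the answer is yes if both structures are overtwisted \cite{Iida1}. He then treated all contact structures on small Seifert $L$-spaces, on several explicit families of surgeries and Brieskorn spheres, and on their connected sums \cite{Iida2}. Both papers match an invariant of the symplectization with a known classification of contact structures. On most three-manifolds the tight contact structures have not been classified.

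We replace the classification by a condition on an open book. Every contact structure is supported by an open book with pseudo-Anosov monodromy \cite{CH08}, and each binding component has a rational number attached to it, its fractional Dehn twist coefficient. We call a contact structure \emph{nonresonant} if it is supported by an open book with pseudo-Anosov monodromy none of whose coefficients belongs to
\begin{equation}\label{eq:resonant}
  \Bigl\{1,\ \frac12,\ \frac13,\ \dots\Bigr\}.
\end{equation}
The genus of the page and the number of binding components are arbitrary.

\begin{theorem}[Nonresonant symplectization rigidity]\label{thm:main}
Let $(Y_0,\xi_0)$ and $(Y_1,\xi_1)$ be closed connected contact three-manifolds, each of which is overtwisted or nonresonant. Then
\[
  S(Y_0,\xi_0)\congsymp S(Y_1,\xi_1)
  \quad\Longleftrightarrow\quad
  (Y_0,\xi_0)\congcont(Y_1,\xi_1).
\]
\end{theorem}

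For example, let $\varphi$ be any pseudo-Anosov mapping class of a surface with connected boundary, and let $\tau_\partial$ be the boundary twist. Composing with $\tau_\partial$ adds $1$ to the coefficient. So the theorem applies to the open books with monodromy $\tau_\partial^m\varphi$ for all $m\in\Z$, with at most one exception.

In the tight case we prove more: only one of the two structures needs to have a special open book. Recall that a contact structure is \emph{hypertight} if it has a Reeb flow without contractible closed orbits. Definition~\ref{def:weakly} introduces the larger class of \emph{weakly hypertight} structures, which also contains all tight nonresonant ones.

\begin{theorem}[Rigidity among weakly hypertight structures]\label{thm:tight}
Let $(Y_0,\xi_0)$ and $(Y_1,\xi_1)$ be closed connected contact three-manifolds with symplectomorphic symplectizations. They are contactomorphic in each of the following cases.
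\begin{enumerate}[label=\textup{(\alph*)}]
  \item $\xi_0$ is tight and nonresonant, and $\xi_1$ is weakly hypertight.
  \item $\xi_0$ has an Anosov Reeb flow with orientable stable and unstable foliations, and $\xi_1$ is hypertight.
\end{enumerate}
\end{theorem}

These theorems do not answer Question~\ref{q:main} in general; see Section~\ref{sec:scope}.

The Reeb dynamics of pseudo-Anosov open books was studied by Colin--Honda \cite{CH13}. Barthelm\'e--Mann \cite{BM}, Zung \cite{Zung} and Chaidez--Pan \cite{CP} use holomorphic curves to recover the free homotopy classes of orbits of an Anosov or pseudo-Anosov flow from a contact or stable Hamiltonian structure. Our models in Section~\ref{sec:models} are of the kind used by Zung. What we need in addition is the link type of a collection of orbits, in a flow that is not assumed to be pseudo-Anosov. The idea of controlling knot types by embedded holomorphic curves goes back to Hofer--Wysocki--Zehnder \cite{HWZ}; see also Cioba--Wendl \cite{CW}. The passage from a fibered link to a contact structure is a theorem of Etnyre--Van Horn-Morris \cite{EVHM}.

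\subsection*{Outline of the proof}
Let $B\subset Y_0$ be the binding.
\begin{enumerate}
  \item In the tight nonresonant case, each component of $B$ is an orbit of a pseudo-Anosov flow and is alone in its free homotopy class. Up to any given period, this flow can be modeled by a stable Hamiltonian structure whose one-form does not depend on that period.
  \item The common symplectization contains disjoint copies of $Y_0,Y_1,Y_0,Y_1,Y_0$, in this order. The periods of the orbits that appear when we stretch along them are bounded in terms of the one-forms alone. We choose the models after this bound is known.
  \item The trivial cylinders over $B$ persist throughout the stretching. They end up cutting the middle three hypersurfaces in links $K$, $B'$ and $K'$, with $B'$ isotopic to $B$. The whole surface is a smooth product, and so is its part between $K$ and $K'$.
  \item The two products give degree-one maps of link exteriors $E(B')\to E(K)\to E(B)$. Since the group of $B$ is Hopfian, $(Y_1,K)$ is diffeomorphic to $(Y_0,B)$.
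  \item The fibered link $K$ has the same self-linking number as $B$. Therefore its open book supports $\xi_1$.
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{sec:conv} contains definitions and a taming lemma. Section~\ref{sec:models} constructs the models, and Section~\ref{sec:bound} proves the period bound and its consequences. The two products are found in Section~\ref{sec:cyl}, and Section~\ref{sec:top} draws the topological conclusions. Theorems~\ref{thm:tight} and~\ref{thm:main} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:scope} describes what remains open.

\section{Conventions and preliminary facts}\label{sec:conv}

Contact three-manifolds are closed and connected, with positive cooriented contact structures, and contactomorphisms preserve coorientations. Closed orbits may be multiply covered. A free homotopy class is \emph{primitive} if it is not a proper power. Every orbit in a primitive class is simple. We write $E(L)$ for the exterior of a link $L$.

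\subsection{Open books}

We denote an open book by $(B,F)$, where $F$ is a page and $B=\partial F=B_1\cup\dots\cup B_r$. Suppose that the monodromy is freely isotopic to a pseudo-Anosov homeomorphism whose stable foliation has $n_\nu$ prongs at the $\nu$th boundary component. In the suspension, these prongs trace out a multicurve of class
\begin{equation}\label{eq:degeneracy}
  n_\nu\mathfrak m+k_\nu\mathfrak l
\end{equation}
on a torus around $B_\nu$. Here $\mathfrak m$ is the positive meridian and $\mathfrak l$ is the longitude given by the page. The fractional Dehn twist coefficient is $c_\nu=k_\nu/n_\nu$.

If a link $L=\partial F$ is positively transverse to a cooriented plane field $\zeta$, and $\tau$ is the framing given by $F$, its self-linking number is
\begin{equation}\label{eq:sl}
  \slk(L,F)=-\langle e(\zeta,\tau),[F]\rangle,
\end{equation}
where $e(\zeta,\tau)\in H^2(Y,L)$ is the relative Euler class.

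\begin{theorem}[Honda--Kazez--Mati\'c; Etnyre--Van Horn-Morris]\label{thm:openbooks}
Let $(B,F)$ be an open book of $Y$ with pseudo-Anosov monodromy.
\begin{enumerate}
  \item If some $c_\nu\le0$, the contact structure it supports is overtwisted.
  \item If $B$ is positively transverse to a tight contact structure $\xi$ and $\slk(B,F)=-\chi(F)$, then $(B,F)$ supports $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}[Source]
Part (i) is \cite[Theorem~1.1 and Proposition~3.1]{HKM}. For knots, part (ii) is \cite[Corollary~1.3]{EVHM}. For links, \cite[Theorem~1.5]{EVHM} leaves one other possibility, that $\xi$ arises from the supported structure by adding Giroux torsion along tori incompressible in $E(B)$. Such tori are boundary parallel, so they bound solid tori in $Y$, and $\xi$ would be overtwisted.
\end{proof}

\subsection{Weak defining forms}

A \emph{stable Hamiltonian structure} on $Y$ is a pair $(\lambda,\Omega)$ with
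\[
  d\Omega=0,\qquad \lambda\wedge\Omega>0,\qquad d\lambda=f\,\Omega
\]
for a function $f$. Its Reeb field $R$ is defined by $\iota_R\Omega=0$ and $\lambda(R)=1$. We call it \emph{$P$-hypertight} if every closed orbit of period at most $P$ is nondegenerate and noncontractible.

\begin{definition}\label{def:weakly}
A one-form $\lambda$ is a \emph{weak defining form} for $\xi$ if it belongs to a stable Hamiltonian structure with $f\ge0$, and there is a one-form $\beta$ such that
\begin{enumerate}
  \item $\lambda\wedge d\beta>0$ at every point where $d\lambda=0$;
  \item $\ker(\lambda+\eps\beta)$ is a contact structure isotopic to $\xi$ for all small $\eps>0$.
\end{enumerate}
We call $\xi$ \emph{weakly hypertight} if it is hypertight, or if it has a weak defining form $\lambda$ that belongs, for every $P$, to a $P$-hypertight stable Hamiltonian structure.
\end{definition}

A contact form for $\xi$ is a weak defining form. In that case we always take $\beta=0$ and $\Omega=d\lambda$.

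\subsection{Convex almost-complex structures}

Let $\lambda$ be a weak defining form and $I$ an interval. An almost-complex structure $J$ on $I\times Y$ is \emph{$\lambda$-convex} if it preserves $\ker\lambda\subset TY$, induces the positive orientation on it, and sends $\partial_t$ to a vector field $R_t$ on $Y$ with $\lambda(R_t)=1$ and $\iota_{R_t}d\lambda=0$. It may depend on $t$. These structures form a contractible space. They include the translation-invariant structures \emph{adapted} to any stable Hamiltonian structure $(\lambda,\Omega)$, namely those for which $R_t$ is its Reeb field.

For $v=a\partial_t+bR_t+w$ with $w\in\ker\lambda$ we have
\begin{equation}\label{eq:positive}
  (dt\wedge\lambda)(v,Jv)=a^2+b^2,
  \qquad
  d\lambda(v,Jv)=d\lambda(w,Jw)\ge0.
\end{equation}

\begin{lemma}[Taming]\label{lem:taming}
Let $I$ be compact, let $h\colon I\to[0,1]$ be smooth, and let $J$ range over a compact family of $\lambda$-convex structures. For all small $\eps>0$, the form
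\begin{equation}\label{eq:mu}
  \mu=e^t\bigl(\lambda+\eps h(t)^2\beta\bigr)
\end{equation}
satisfies $d\mu(v,Jv)\ge0$ for all $v$, and $d\mu$ tames $J$ wherever $h>0$.
\end{lemma}

\begin{proof}
On $\ker\lambda$, the form $d\beta$ is positive near the zero set of $d\lambda$, and $d\lambda$ is positive off that set. So there is $c>0$ with $(d\lambda+\eta\,d\beta)(w,Jw)\ge c\eta|w|^2$ for all small $\eta\ge0$. Put $x=(a^2+b^2)^{1/2}$. Since
\[
  e^{-t}d\mu=dt\wedge\lambda+d\lambda+\eps(h^2+2hh')\,dt\wedge\beta+\eps h^2d\beta,
\]
there is a constant $C$, independent of $\eps$, such that
\[
  e^{-t}d\mu(v,Jv)\ge(1-C\eps)x^2-C\eps\,x\,h|w|+c\eps\,h^2|w|^2 .
\]
For small $\eps$ this is a positive definite quadratic form in $x$ and $h|w|$.
\end{proof}

The proof used only condition (i) of Definition~\ref{def:weakly}. With $h=1$ it shows that $\lambda+\eps\beta$ is then automatically a positive contact form.

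\section{Isolated bindings}\label{sec:models}

\begin{definition}\label{def:isolated}
Let $Y$ be aspherical, let $\lambda$ be a weak defining form for $\xi$, and let $(B,F)$ be a supporting open book with pseudo-Anosov monodromy. Write $b_\nu$ for the free homotopy class of $B_\nu$. We call $B$ \emph{isolated} for $\lambda$ if the following hold.
\begin{enumerate}[label=\textup{(I\arabic*)}]
  \item $B$ is positively transverse to $\ker\lambda$, and $\slk(B,F)=-\chi(F)$.
  \item The classes $b_\nu$ are primitive and pairwise distinct.
  \item For every $P$ there is a $P$-hypertight structure $(\lambda,\Omega)$ having each $B_\nu$ as a closed orbit, with two further properties. For each $\nu$, the orbits of period at most $P$ in $b_\nu$ have Conley--Zehnder indices of the same parity. Any link formed by one such orbit for each $\nu$ is isotopic to $B$.
\end{enumerate}
We call $B$ \emph{strongly isolated} if moreover each $b_\nu$ is represented by an element of $\pi_1(Y)$ that generates its own centralizer.
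\end{definition}

\subsection{The pseudo-Anosov flow of an open book}

\begin{theorem}[Fried; Fenley--Mosher]\label{thm:flow}
Let $(B,F)$ have pseudo-Anosov monodromy, with all $k_\nu\ge2$. The suspension flow on $Y\setminus B$ extends, after reparametrization, to a topological pseudo-Anosov flow on $Y$ in which $B_\nu$ is a closed orbit with $k_\nu$ prongs. In the universal cover $\widetilde Y\cong\R^3$, the orbits are properly embedded lines and the orbit space $\mathcal O$ is a plane. The stable leaf of a lifted $k$-pronged orbit projects to a properly embedded star with $k$ rays in $\mathcal O$.
\end{theorem}

\begin{proof}[Source]
The flow is obtained by Fried's surgery \cite{Fried}. The number of prongs is the intersection number of $\mathfrak m$ with \eqref{eq:degeneracy}. For the orbit space see \cite[Section~4]{FM}.
\end{proof}

In particular, $Y$ is aspherical and no closed orbit is contractible. The stabilizer of a point of $\mathcal O$ over a closed orbit is the infinite cyclic group generated by that orbit.

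\begin{lemma}[Rotating prongs]\label{lem:rotating}
In the situation of Theorem~\ref{thm:flow}, suppose that $k_\nu$ does not divide $n_\nu$. Then $B_\nu$, traversed once, is the only closed orbit in $b_\nu$, and any $g\in\pi_1(Y)$ representing $b_\nu$ generates its own centralizer.
\end{lemma}

\begin{proof}
Let $x\in\mathcal O$ be the lift of $B_\nu$ whose stabilizer is $\langle g\rangle$. The multicurve \eqref{eq:degeneracy} has $\gcd(n_\nu,k_\nu)<k_\nu$ components. Thus $g$ rotates the $k_\nu$ stable rays at $x$ nontrivially. It preserves none of these rays and none of the complementary sectors, so $x$ is its only fixed point.

A closed orbit in $b_\nu$ has a lift fixed by $g$, along which $g$ is the deck transformation of that orbit. The lift must be $x$, so the orbit is $B_\nu$ with multiplicity one. An element commuting with $g$ fixes $x$, and hence lies in $\langle g\rangle$.
\end{proof}

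\subsection{Smooth models with a fixed one-form}

\begin{proposition}\label{prop:models}
Let $\xi$ be supported by an open book $(B,F)$ with pseudo-Anosov monodromy.
\begin{enumerate}
  \item If all $k_\nu\ge2$, then $\xi$ is weakly hypertight.
  \item If all $c_\nu$ are positive and lie outside \eqref{eq:resonant}, then all $k_\nu\ge2$, and $B$ is strongly isolated for a weak defining form of $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis of (ii) says that $k_\nu$ is positive and does not divide $n_\nu$, so it implies that of (i). Choose irrational numbers $\kappa_\nu>c_\nu$. In case (ii), choose them so that $[c_\nu,\kappa_\nu]$ is disjoint from \eqref{eq:resonant}.

\emph{The one-form.} Let $\phi\colon Y\setminus B\to\R/\Z$ be the fibration. Near $B_\nu$ take coordinates $(z,\varrho,\phi)$, where $z\in\R/\Z$ runs along $B_\nu$ and $\varrho\in[0,2]$ is the squared radius. Choose a smooth $u(\varrho)$ with $u=\varrho$ near $0$, $u'>0$ on $[0,1)$, and $u=1$ on $[1,2]$. Put
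\[
  \lambda=u(\varrho)\,d\phi+\kappa_\nu^{-1}\bigl(1-u(\varrho)\bigr)\,dz
\]
in these tubes and $\lambda=d\phi$ elsewhere. In the tubes, the smooth form
\begin{equation}\label{eq:tube}
  \Omega=(dz-\kappa_\nu\,d\phi)\wedge d\varrho
\end{equation}
satisfies $\lambda\wedge\Omega=dz\wedge d\varrho\wedge d\phi$ and $d\lambda=\kappa_\nu^{-1}u'\,\Omega$. Its Reeb field is $\partial_\phi+\kappa_\nu\partial_z$. Any closed extension of \eqref{eq:tube} that is positive on the pages makes $(\lambda,\Omega)$ a stable Hamiltonian structure with $f\ge0$. The period of an orbit in $Y\setminus B$ is then its intersection number with a page.

Let $\beta$ be a contact form that is positive on $B$, with $d\beta$ positive on the pages. It satisfies Definition~\ref{def:weakly}(i). For small $\eps$, the contact form $\lambda+\eps\beta$ has the same two positivity properties. Hence $\lambda$ is a weak defining form for $\xi$, and (I1) holds.

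\emph{The two-form.} Fix $P$. Collapse the boundary components of $F$ to points $q_\nu$, and let $\psi$ be the pseudo-Anosov homeomorphism of the resulting closed surface, with dilatation $D$. Let $S$ consist of its singular points and the $q_\nu$. We smooth $\psi$ in the usual way; compare \cite{CC,Zung}. In flat polar coordinates $(\sigma,\vartheta)$ at a point of $S$, the map $\psi$ is the time-one map of the Hamiltonian
\[
  H=\tfrac12(\log D)\,\sigma^2\sin2\vartheta,
\]
followed by an isometry preserving $H$. Multiply $H$ by a function of $\sigma$ that vanishes for $\sigma\le\eta/2$ and equals $1$ for $\sigma\ge\eta$. The new map preserves area, agrees with $\psi$ at distance more than $D\eta$ from $S$, and is an isometry near $S$. It is smooth once the cone angles are normalized to $2\pi$. The cut-off flow still preserves the rays $\{\sin2\vartheta=0\}$.

The suspension flow near $B_\nu$ is now $\partial_\phi+c_\nu\partial_z$. Inside $\{\sigma<\eta/2\}$, compose with a rotation by an angle depending on $\sigma$, so that the coefficient of $\partial_z$ increases from $c_\nu$ to $\kappa_\nu$ and equals $\kappa_\nu$ near $q_\nu$. Call the resulting map $\psi'$. Scale the area form so that each rigidly rotating disc about $q_\nu$ has area greater than $2$, and use the enclosed area as the coordinate $\varrho$. The suspended area form is then \eqref{eq:tube} on $\{\varrho\le2\}$. The isotopy class of $\psi'$ relative to these discs is determined by the monodromy and the $\kappa_\nu$. So we can identify the suspension with $Y\setminus B$, preserving $\phi$ and the tube coordinates. This gives a stable Hamiltonian structure with the one-form $\lambda$ chosen above.

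\emph{The orbits.} An orbit of $\psi'$ of period $w\le P$ that meets the modified region stays within distance $D^{P+2}\eta$ of $S$. So if $\eta$ is small, every closed Reeb orbit in $Y\setminus B$ of period $w\le P$ is of one of three types.
\begin{enumerate}[label=\textup{(\arabic*)}]
  \item It is a closed orbit of the pseudo-Anosov flow in $Y\setminus B$.
  \item It lies near a singular orbit in $Y\setminus B$, and is homotopic to a positive multiple of it.
  \item It lies near some $B_\nu$, in a class $w\mathfrak m+m\mathfrak l$ with $c_\nu\le m/w\le\kappa_\nu$.
\end{enumerate}
For the inequality in (3), note that outside the twisting region the orbit cannot cross the suspended prongs, so that $m/w=c_\nu$ there. An orbit of type (3) is homotopic in $Y$ to $B_\nu^m$. Here $m\ge1$, and $m\ge2$ in case (ii).

The only closed orbits in the tubes are the multiples of the $B_\nu$. They are nondegenerate because $\kappa_\nu$ is irrational. A $C^\infty$-small Hamiltonian perturbation of $\psi'$ outside the discs $\{\varrho\le2\}$ makes all orbits of period at most $P$ nondegenerate \cite{Robinson}. These orbits are close to unperturbed ones, so no new homotopy classes appear. Part (i) now follows from Theorem~\ref{thm:flow}.

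In case (ii), Lemma~\ref{lem:rotating} shows that $B_\nu$ is the only orbit of period at most $P$ in $b_\nu$, which gives (I3). It also shows that the $b_\nu$ are distinct and generate their centralizers. In particular they are primitive.
\end{proof}

\subsection{Anosov Reeb flows}

\begin{theorem}[Barbot; Marty; Barthelm\'e--Fenley]\label{thm:anosov}
Let $\alpha$ be a contact form on $Y$ whose Reeb flow is Anosov, with orientable stable and unstable foliations.
\begin{enumerate}
  \item $Y$ is aspherical, no closed orbit is contractible, and the leaf space of the lifted weak stable foliation is $\R$.
  \item The flow has an embedded positive Birkhoff section with one boundary component. It is the page of an open book with pseudo-Anosov monodromy.
  \item Freely homotopic simple closed orbits are isotopic.
\end{enumerate}
\end{theorem}

\begin{proof}[Source]
For (i) see \cite[Theorem~A]{Barbot} and \cite{Fenley}. The section in (ii) is given by \cite[Corollary~B and Theorem~F]{Marty}, and its return map is pseudo-Anosov by \cite{Fried}. Part (iii) is the main theorem of \cite{BF}.
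\end{proof}

\begin{proposition}\label{prop:anosov}
The binding $B$ in Theorem~\ref{thm:anosov}\textup{(ii)} is isolated for $\alpha$.
\end{proposition}

\begin{proof}
The Reeb field is positively tangent to $B$ and transverse to the pages. So the open book supports $\ker\alpha$, and (I1) holds. All closed orbits are positive hyperbolic, and (I3) follows from (i) and (iii).

Let $g$ represent $B$. It generates the stabilizer of a lifted weak stable leaf. If $g=x^d$, then $x$ acts on the leaf space $\R$ preserving orientation, with this leaf as a periodic point. So $x$ fixes the leaf and lies in $\langle g\rangle$. This proves (I2).
\end{proof}

\section{Necks, blocks, and a uniform period bound}\label{sec:bound}

\subsection{Five hypersurfaces}

Assume that $S(Y_0,\xi_0)\congsymp S(Y_1,\xi_1)$. Let $\lambda_i$ be a weak defining form for $\xi_i$, with auxiliary form $\beta_i$. Fix translation-invariant $\lambda_i$-convex structures $J_i$. Fix also a smooth $h\colon\R\to[0,1]$ that vanishes only at $0$ and equals $1$ outside $(-\frac12,\frac12)$. Choose $\eps$ small enough for Definition~\ref{def:weakly} and for Lemma~\ref{lem:taming} with these data.

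We identify the symplectizations of the two contact forms $\lambda_i+\eps\beta_i$ with a single manifold $(X,\omega)$. It has two height functions $t_i$, and $\omega$ has two primitives
\[
  \theta_i=e^{t_i}(\lambda_i+\eps\beta_i).
\]
Both $J_i$ are tamed by $\omega$. By \cite[Proposition~3.2]{Iida1}, the functions $t_0$ and $t_1$ tend to $+\infty$ at the same end of $X$. Set $i(j)=0,1,0,1,0$ for $j=1,\dots,5$. We can choose numbers $a_j$ so that the slabs
\[
  \{|t_{i(j)}-a_j|\le1\},\qquad j=1,\dots,5,
\]
are disjoint and ordered from top to bottom. For $j<k$, let $X_{jk}$ be the compact region between the middle levels of the $j$th and $k$th slabs. Note that
\begin{equation}\label{eq:products}
  X_{15}=[a_5,a_1]\times Y_0,\qquad X_{24}=[a_4,a_2]\times Y_1 .
\end{equation}

\begin{definition}
A \emph{neck} is a product $I\times Y_i$ with a $\lambda_i$-convex structure. A \emph{block} is a compact almost-complex cobordism $(Q,J)$ whose upper boundary $Y_i$ and lower boundary $Y_{i'}$ have collars that are necks, and which carries a one-form $\mu$ such that $d\mu$ tames $J$ in the interior and
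\[
  \mu|_{Y_i}=A\lambda_i,\qquad \mu|_{Y_{i'}}=\lambda_{i'}+\zeta,\qquad d\zeta=0,
\]
for a constant $A>0$. We call $A$ and $[\zeta]\in H^1(Y_{i'};\R)$ the \emph{constants} of the block.
\end{definition}

\begin{lemma}\label{lem:blocks}
The following are blocks.
\begin{enumerate}
  \item $X_{jk}$, with any $\omega$-tame $J$ equal to $J_{i(j)}$ and $J_{i(k)}$ on its two boundary half-slabs. The constants are $e^{a_j-a_k}$ and $e^{-a_k}[\theta_{i(j)}-\theta_{i(k)}]$.
  \item Any neck of length one. The constants are $e$ and $0$.
\end{enumerate}
A small perturbation of $J$ in a fixed compact subset of the interior of a block gives a block with the same constants.
\end{lemma}

\begin{proof}
For (i), start with $\theta_{i(j)}$. On each of the two half-slabs subtract $\eps e^t\bigl(1-h(t-a)^2\bigr)\beta$, where $t$, $a$ and $\beta$ belong to that slab. There the result differs from a form of type \eqref{eq:mu} by a closed form, so Lemma~\ref{lem:taming} applies. Finally multiply by $e^{-a_k}$. For (ii), apply Lemma~\ref{lem:taming} on $[0,1]$ with a function vanishing only at the endpoints. The last assertion holds because taming is an open condition.
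\end{proof}

An \emph{admissible manifold} is an almost-complex manifold stacked from finitely many necks and at most six blocks as in Lemma~\ref{lem:blocks}, with half-infinite $Y_0$-necks at both ends. We require that it arise, as a smooth manifold, from $X$ by changing the lengths of product slabs, and that its structure be translation invariant near infinity. Each level of each neck then includes as a homotopy equivalence. We use this to identify free homotopy classes in $Y_0$ and $Y_1$.

\subsection{The period bound}

Suppose that $B\subset Y_0$ is isolated for $\lambda_0$. For a proper holomorphic curve $C$ and a regular level $t$ of a $Y_i$-neck, put
\[
  p(t)=\int_{C\cap(\{t\}\times Y_i)}\lambda_i .
\]
By \eqref{eq:positive} and Stokes' theorem, $p$ extends to a continuous, nonnegative, nondecreasing function on each neck. The integral of $dt\wedge\lambda_i$ over the part of $C$ between two levels is $\int p\,dt$.

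\begin{lemma}[Uniform period bound]\label{lem:period}
There is a number $P$, depending only on the constants in Lemma~\ref{lem:blocks}, on the classes $b_\nu$, and on the integrals $\int_{B_\nu}\lambda_0$, with the following property. Every holomorphic cylinder in an admissible manifold that is asymptotic to $B_\nu$ at the top and at the bottom satisfies $p\le P$ on all necks.
\end{lemma}

\begin{proof}
On the top neck $p\le\int_{B_\nu}\lambda_0$, and $p$ does not increase as we descend through a neck. If $p_+$ and $p_-$ are its values at the top and bottom of a block $Q$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
  p_-+\int_{C\cap Q}d\mu\ \le\ Ap_++|\langle[\zeta],b_\nu\rangle| .
\end{equation}
The integral is nonnegative, and there are at most six blocks.
\end{proof}

The number $P$ does not depend on the almost-complex structures in the necks. We use this freedom now. Until the end of Section~\ref{sec:cyl}, except in Proposition~\ref{prop:tightness}, we assume one of the following:
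\begin{enumerate}[label=\textup{(H\arabic*)}]
  \item $B$ is strongly isolated for $\lambda_0$, and $\xi_1$ is weakly hypertight;
  \item $B$ is isolated for the contact form $\lambda_0$, and $\xi_1$ is hypertight.
\end{enumerate}
We take for $\lambda_1$ a form that exhibits the stated property of $\xi_1$. With $P$ from Lemma~\ref{lem:period}, choose $(\lambda_0,\Omega_0)$ as in (I3) and a $P$-hypertight structure $(\lambda_1,\Omega_1)$. If $\lambda_1$ is a degenerate hypertight contact form, we first replace it by $e^y\lambda_1$ and $t_1$ by $t_1-y$, for a generic $C^\infty$-small function $y$ on $Y_1$, and choose $J_1$ afresh. This changes neither $\theta_1$ nor the $a_j$, so it does not change $P$.

Choose generic translation-invariant structures $\hJ_i$ adapted to $(\lambda_i,\Omega_i)$. A neck carrying $\hJ_i$ will be called \emph{standard}, and $N_i(T)$ denotes the standard $Y_i$-neck of length $T$.

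\subsection{Compactness}

A sequence of admissible manifolds is \emph{controlled} if each term consists of two standard ends, a fixed number of standard necks whose lengths may diverge, and a fixed number of compact parts. The compact parts are required to converge in $C^\infty$ to stacks of necks and blocks.

\begin{theorem}[SFT compactness]\label{thm:SFT}
Consider holomorphic curves of fixed topological type in a controlled sequence. Suppose that $p\le P$ on all necks, and that their areas in the compact parts and their $\Omega_i$-integrals in the standard parts are bounded. Then a subsequence converges to a holomorphic building, all of whose orbits have period at most $P$.
\end{theorem}

\begin{proof}[Source and scope]
This is \cite[Section~10]{BEHWZ}. The bound on $p$ is the bound on the $\lambda$-energy. In that reference the compact parts carry symplectic forms matching the $\Omega_i$. These forms enter the proof through the area bounds they provide, which we have assumed instead. Nondegeneracy is needed only up to period $P$.
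\end{proof}

\begin{proposition}\label{prop:compact}
In a controlled sequence, any sequence of holomorphic cylinders from $B_\nu$ to $B_\nu$ has a subsequence converging to a building with one cylinder in each level. These cylinders are somewhere injective, and their ends are orbits in $b_\nu$ of period at most $P$.
\end{proposition}

\begin{proof}
\emph{Area.} Inequality \eqref{eq:stokes} bounds the area on compact subsets of the interior of each block. In particular it bounds $\int p\,dt$ over interior subintervals of the collars. By monotonicity, $p$ is therefore bounded on a fixed neighborhood of each neck, including the necks of length zero between adjacent blocks. On any slab of bounded length in such a neighborhood, apply Stokes' theorem to \eqref{eq:mu}, with a cutoff vanishing at both ends of a slightly larger slab. This bounds the area in terms of $p$. So the area is bounded in the compact parts and in every unit slab of the standard parts.

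\emph{The $\Omega_i$-integrals.} Under (H2) these are differences of values of $p$. Assume (H1). Let $g$ represent $b_\nu$, and let $\widehat Y_i$ be the cover of $Y_i$ with fundamental group $\langle g\rangle$. As $Y_i$ is aspherical, $\widehat Y_i$ is homotopy equivalent to a circle. So $\Omega_i$ lifts to an exact form $d\varsigma$.

We claim that for each $L$ there is $C_L$ such that
\begin{equation}\label{eq:loops}
  \Bigl|\int_\gamma\varsigma\Bigr|\le C_L\operatorname{length}(\gamma)
\end{equation}
for every loop $\gamma$ in $\widehat Y_i$ of length at most $L$ that is null-homotopic or generates $\pi_1$. If $\gamma$ is null-homotopic, the integral equals that of $\Omega_i$ over a disc in the universal cover. A deck transformation moves the lifted loop into a fixed compact set, on which a global primitive of $\Omega_i$ is bounded. For generating loops, write a point $x$ of the universal cover with $d(x,gx)\le L$ as $g'x_0$, with $x_0$ in a compact fundamental domain. Then $(g')^{-1}gg'$ lies in a finite set. Since the centralizer of $g$ is $\langle g\rangle$, the element $g'$ lies in finitely many cosets of $\langle g\rangle$. Hence these loops stay in a compact subset of $\widehat Y_i$, and \eqref{eq:loops} follows.

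By the coarea formula, within distance one of each boundary component of a standard part there is a regular level that the cylinder meets in curves of bounded total length. These curves are embedded circles in the domain, so their lifts are null-homotopic or generate. The asymptotic orbit also has fixed length. Stokes' theorem and \eqref{eq:loops} now bound the $\Omega_i$-integrals.

\emph{The limit.} Theorem~\ref{thm:SFT} gives a limit building of arithmetic genus zero. Every nonconstant component has a positive end. Indeed, otherwise its level sets would be null-homologous, and \eqref{eq:stokes}, without the last term, would force its area to vanish. No component is a plane, because no orbit of period at most $P$ is contractible. So the building is a chain of cylinders without nodes. Their ends lie in the primitive class $b_\nu$, so none of them is multiply covered.
\end{proof}

\subsection{Tightness}

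\begin{proposition}\label{prop:tightness}
Let $Y_0$ be aspherical and $\xi_0$ weakly hypertight. If $(Y_1,\xi_1)$ is any contact three-manifold with $S(Y_1,\xi_1)\congsymp S(Y_0,\xi_0)$, then $\xi_1$ is tight.
\end{proposition}

\begin{proof}
This is Hofer's argument \cite{Hofer}, with the estimates above. Suppose that $\Delta\subset Y_1$ is an overtwisted disc. Take $\lambda_1$ to be a contact form, with $\lambda_1$ and $J_1$ in Hofer's normal form near the center of $\Delta$. Attach a half-infinite $Y_0$-neck below the block $X_{45}$, and regard $\Delta$ as lying in its strictly pseudoconvex upper boundary.

The boundaries of the Bishop discs are embedded circles in $\Delta$, so the integral of $\lambda_1$ over each is at most $\int_\Delta|d\lambda_1|$. By \eqref{eq:stokes}, the discs satisfy $p\le P'$ in the neck, where $P'$ is independent of the structure there. Choose this structure to be adapted near infinity to a $P'$-hypertight structure $(\lambda_0,\Omega_0)$, after perturbing $\lambda_0$ as above if it is a degenerate contact form. The bounds in the proof of Proposition~\ref{prop:compact} hold for the discs, since only null-homotopic loops occur in \eqref{eq:loops}.

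By \cite{Hofer}, the Bishop family cannot reach $\partial\Delta$, has no bubbling at the boundary, and is not compact. So a holomorphic sphere or a finite-energy plane splits off. A sphere would have zero area by \eqref{eq:stokes}. A plane would be asymptotic to a contractible orbit of period at most $P'$. Both are impossible.
\end{proof}

\section{Holomorphic cylinders and nested products}\label{sec:cyl}

A \emph{multicylinder} is a tuple $C=(C_1,\dots,C_r)$ of holomorphic cylinders of Fredholm index zero in an admissible manifold, where $C_\nu$ runs from $B_\nu$ to $B_\nu$. It is \emph{embedded} if the $C_\nu$ are embedded and disjoint.

A level $t$ of a standard neck is a \emph{$\delta$-cut} of $C$ if, in $[t-1,t+1]\times Y_i$, each $C_\nu$ is a graph of $C^1$-norm less than $\delta$ over the trivial cylinder of an orbit in $b_\nu$ of period at most $P$. There are finitely many such orbits. We always take $\delta$ so small that the slice of $C$ at a $\delta$-cut is isotopic to the corresponding link of orbits, through links positively transverse to $\ker\lambda_i$. When $\delta$ is immaterial we speak of a \emph{cut}.

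We say that two levels transverse to an embedded $C$ \emph{bound a product} if, for the region $Q$ between them, the pair $(Q,C\cap Q)$ is diffeomorphic to $[0,1]\times(Y,L)$ for some link $L$ in a three-manifold $Y$. This property is unchanged when a product is attached or removed at either end.

\begin{proposition}[Nested products]\label{prop:nested}
Assume \textup{(H1)} or \textup{(H2)}. Some admissible manifold contains an embedded multicylinder with cuts $\ell_1,\dots,\ell_5$, ordered from top to bottom and lying in necks over $Y_0,Y_1,Y_0,Y_1,Y_0$, such that $\ell_1,\ell_5$ bound a product and $\ell_2,\ell_4$ bound a product.
\end{proposition}

\subsection{Analytic input}

\begin{theorem}\label{thm:analysis}
The following hold for holomorphic cylinders with one positive and one negative end, both at simple nondegenerate orbits.
\begin{enumerate}
  \item For a generic adapted structure on $\R\times Y$, every nontrivial cylinder has index at least $1$. Trivial cylinders are regular of index $0$.
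  \item Consider a $k$-parameter family of structures on a manifold with cylindrical ends, where $k\le1$. After a generic perturbation in a relatively compact open set $O$, the tuples of cylinders with distinct images that all meet $O$ form a parametrized moduli space that is a manifold of dimension $k+\sum\ind$. A regular endpoint of the family may be kept fixed.
  \item If a tuple of somewhere injective curves with distinct images is a $C^\infty_{\mathrm{loc}}$-limit of embedded tuples, it is embedded.
  \item An embedded cylinder of index $1$ in $\R\times Y$, for an adapted structure, projects to an injectively immersed surface in $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}[Source]
For (i) and (ii) see \cite{Dragnev} and \cite[Lectures~7 and~8]{WendlSFT}. In the stable Hamiltonian case, (i) needs an injective point at which the curve is transverse to $\ker\lambda$, and such points exist near the punctures. Part (iii) is positivity of intersections and of singularities \cite{MW}.

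In (iv), exactly one end of the cylinder $v$ has even Conley--Zehnder index. So its normal Chern number satisfies $2c_N(v)=\ind v-2+1=0$. Since the ends are simple, Siefring's adjunction formula \cite{Siefring} gives $v*v=c_N(v)=0$. Thus $v$ misses all its translates, and its projection is injective. The number of points where the projection is not transverse to the Reeb field is at most $c_N(v)=0$; see \cite{HWZ,WendlEmb}.
\end{proof}

\begin{lemma}[Index-one cylinders are products]\label{lem:indexone}
Consider a disjoint union in $\R\times Y$ of an embedded cylinder $v$ of index $1$ and finitely many trivial cylinders. For large $a$, the levels $\pm a$ bound a product.
\end{lemma}

\begin{proof}
For large $a$, the part of $v$ between these levels is a compact annulus, transverse to both. By Theorem~\ref{thm:analysis}(iv), it is the graph of a function over an annulus embedded in $Y$. This annulus misses the orbits under the trivial cylinders. Interpolate linearly, relative to a neighborhood of the boundary, to a function without critical points. The graphs give an isotopy to a surface transverse to all levels. Such a surface is the trace of an isotopy of links.
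\end{proof}

\subsection{The deformation}

Choose structures on $X_{12},X_{23},X_{34},X_{45}$ as in Lemma~\ref{lem:blocks}(i). Write $[X_{jk}]$ for $X_{jk}$ with a neck attached at each end that interpolates between $J_i$ and $\hJ_i$. Put $U=[X_{12}]$ and $V=[X_{45}]$. We take the structures generic, so that cylinders in the completions of $U$ and $V$ have nonnegative index. Here and below, this refers to cylinders between orbits of period at most $P$ in the classes $b_\nu$.

\begin{lemma}\label{lem:paths}
Relative to collars of the boundary, and through stacks of necks and at most two blocks,
\begin{enumerate}
  \item $[X_{23}]\cup N_0(\rho)\cup[X_{34}]$ can be deformed to a standard $Y_1$-neck, for every $\rho$;
  \item $U\cup N_1(T)\cup V$ can be deformed to a standard $Y_0$-neck, for every $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the part between $X_{23}$ and $X_{34}$ is a $Y_0$-neck. Deform its structure to $J_0$ through $\lambda_0$-convex structures, and shrink its length to zero. The two blocks now form the single block $X_{24}$. Deform its structure to $J_1$ through $\omega$-tame structures. By \eqref{eq:products}, the whole cobordism is now a $Y_1$-neck, and we deform its structure to $\hJ_1$ through $\lambda_1$-convex structures. Part (ii) is the same, using $X_{15}$.
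\end{proof}

Fix a positive integer $\rho$. Let $M_s$, $0\le s\le1$, be the path in (i), traversed so that $M_0$ is a standard neck, with a standard unit neck added on top. For $s>0$, perturb the structure inside this unit neck, by less than $1/\rho$ in $C^\rho$, so that Theorem~\ref{thm:analysis}(ii) holds for the completed family.

For a positive integer $T$ and $0\le s\le1$, let $Z_{T,s}$ be obtained by attaching standard ends to
\begin{equation}\label{eq:Z}
  U\cup N_1(T)\cup M_s\cup N_1(T)\cup V .
\end{equation}
Using Lemma~\ref{lem:paths}(ii), extend this path to $-1\le s\le1$, with $Z_{T,-1}=(\R\times Y_0,\hJ_0)$. For $s>-1$, perturb the structure in a fixed unit neck of the upper end, by less than $1/T$ in $C^T$, so that Theorem~\ref{thm:analysis}(ii) holds for this family too. Every $Z_{T,s}$ is admissible.

\begin{lemma}[Persistence]\label{lem:persistence}
For each $T$ there is a path of pairs $(s,C)$, starting at $s=0$, ending at $s=1$ and staying in $0\le s\le1$, in which $C$ is an embedded multicylinder in $Z_{T,s}$. For each such $C$, sufficiently distant levels in the two ends are cuts and bound a product.
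\end{lemma}

\begin{proof}
The pairs $(s,C)$, with $s\in[-1,1]$ and $C$ a multicylinder in $Z_{T,s}$, form a one-manifold. We show that it is compact. By Proposition~\ref{prop:compact}, a limit of the $\nu$th components is a chain of cylinders whose indices sum to zero. The cylinder in the main level has index at least $-1$. A nontrivial cylinder in $\R\times Y_0$ has positive index, which is even by (I3). So there is no such cylinder, and no breaking occurs.

At $s=-1$ the only multicylinder is $\R\times B$, and it is regular. Its component is therefore an arc that ends at $s=1$. Along this arc, embeddedness is a closed condition by Theorem~\ref{thm:analysis}(iii). It is open because the ends converge in $C^1$, uniformly along the arc, to distinct simple orbits. So the arc is an isotopy of embedded surfaces starting from $\R\times B$, which gives the last assertion. Take the part of the arc after its last passage through $s=0$.
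\end{proof}

\subsection{Cuts in long necks}

\begin{lemma}\label{lem:cuts}
There are $\delta>0$ and $T_0$, depending on $\rho$, such that the following hold for all $T\ge T_0$, all $s\in[0,1]$, and every embedded multicylinder $C$ in $Z_{T,s}$.
\begin{enumerate}
  \item Each of the two necks $N_1(T)$ in \eqref{eq:Z} contains a $\delta$-cut.
  \item Two $\delta$-cuts in the same one of these necks bound a product.
  \item If $s=0$, two $\delta$-cuts in different ones also bound a product.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider embedded multicylinders $C^n$ in $Z_{T_n,s_n}$, with $T_n\to\infty$ and $s_n\to s$. By Proposition~\ref{prop:compact}, after passing to a subsequence each component converges to a chain of total index zero. The cylinders in $U$ and $V$ have nonnegative index. By Theorem~\ref{thm:analysis}(ii), the indices of the $r$ cylinders in $M_s$ sum to at least $-1$. Hence the $r$ chains together contain at most one nontrivial cylinder in a translation-invariant level. If there is one, call it $v$; it has index $1$. By Theorem~\ref{thm:analysis}(iii), it is embedded and disjoint from the trivial cylinders in its level.

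If (ii) failed for all $\delta$ and $T_0$, we would obtain such a sequence with two $\delta_n$-cuts in one neck that do not bound a product, where $\delta_n\to0$. Since $v$ contains no open piece of a trivial cylinder, the distance from either cut to the region converging to $v$ tends to infinity. Suppose that this region does not lie between the cuts. Then $C^n$ is $C^1$-close to trivial cylinders everywhere between them. It is transverse to all levels there, and so gives a product. Otherwise, divide the region between the cuts into three parts, the middle one converging to a fixed large compact part of the level containing $v$. For large $n$, the outer parts are products as before, and the middle part is a product by Lemma~\ref{lem:indexone}. Both cases give a contradiction.

For $s=0$, the two necks and $M_0$ form one standard neck, and the same argument proves (iii). Finally fix $\delta$. In any convergent sequence as above, each long neck contains a $\delta$-cut for large $n$. So (i) holds after increasing $T_0$.
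\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nested}]
Fix $\rho$ and take $T\ge\max(T_0,\rho)$. Call a pair $(s,C)$ on the path of Lemma~\ref{lem:persistence} \emph{good} if a $\delta$-cut in the upper neck $N_1(T)$ and a $\delta$-cut in the lower one bound a product. By Lemma~\ref{lem:cuts}(i) and (ii), such cuts exist and their choice does not matter. A $\delta$-cut remains one for nearby pairs, and the surface between two fixed cuts changes by an isotopy. So goodness is locally constant along the path. It holds at $s=0$ by Lemma~\ref{lem:cuts}(iii), and therefore at $s=1$.

For each $\rho$ we have thus found an embedded multicylinder $C^\rho$ in some $Z_{T,1}$, with cuts $\ell_1,\ell_2,\ell_4,\ell_5$ as required. As $\rho\to\infty$ the perturbations tend to zero, so these manifolds form a controlled sequence. By Proposition~\ref{prop:compact}, for some large $\rho$ the multicylinder $C^\rho$ also has a cut $\ell_3$ in $N_0(\rho)$.
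\end{proof}

\section{Three-dimensional topology and self-linking}\label{sec:top}

\begin{theorem}[Hempel; Waldhausen]\label{thm:3mfd}
Let $E$ and $E'$ be compact, connected, oriented, irreducible three-manifolds with nonempty incompressible toral boundary.
\begin{enumerate}
  \item The group $\pi_1(E)$ is residually finite. Hence every surjective endomorphism of it is an isomorphism.
  \item A $\pi_1$-injective map $E'\to E$ of degree one that restricts to a diffeomorphism of the boundaries is homotopic, relative to the boundary, to a diffeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}[Source]
See \cite{Hempel} and \cite[Theorem~6.1]{Waldhausen}.
\end{proof}

Our use of these facts is modeled on Gordon's work on ribbon concordance \cite{Gordon}.

\begin{lemma}[Cross-sections of a product]\label{lem:degree}
Let $(Q,\mathcal A)=[0,1]\times(Y,L)$. Let $Y'\subset\operatorname{int}Q$ be a closed connected hypersurface that separates the two boundary components and meets each annulus of $\mathcal A$ transversely in one circle. Put $L'=Y'\cap\mathcal A$, and orient $Y'$ and $L'$ as boundaries of the parts below them. Then the projection $(Y',L')\to(Y,L)$ is homotopic, as a map of pairs, to a map that is an orientation-preserving diffeomorphism between tubular neighborhoods of the oriented links and restricts to a degree-one map $E(L')\to E(L)$.
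\end{lemma}

\begin{proof}
Each circle separates the two ends of its annulus. So an isotopy of the pair $(Q,\mathcal A)$ moves $L'$ to $\{\frac12\}\times L$. By transversality, a further isotopy fixing $\mathcal A$ makes $Y'$ coincide with $\{\frac12\}\times Y$ near $L'$. Now project to $Y$. The preimage of $L$ is $L'$, and the map is the identity near $L'$. Therefore a small tubular neighborhood of $L$ has its own copy as full preimage, and the degree is one.
\end{proof}

\begin{proposition}[Recovery of the binding]\label{prop:binding}
Suppose that $S(Y_0,\xi_0)\congsymp S(Y_1,\xi_1)$ and that \textup{(H1)} or \textup{(H2)} holds. There are a link $K\subset Y_1$ positively transverse to $\ker\lambda_1$ and a diffeomorphism
\[
  \Psi\colon(Y_1,K)\longrightarrow(Y_0,B),
\]
preserving the orientations of the manifolds and of the links, with $\slk(K,\Psi^{-1}F)=-\chi(F)$.
\end{proposition}

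\begin{proof}
Take $C$ and the five cuts from Proposition~\ref{prop:nested}. We identify the slice at $\ell_1$ with $B$ by a small transverse isotopy. Let $K\subset Y_1$ and $B'\subset Y_0$ be the slices at $\ell_2$ and $\ell_3$. By (I3), $B'$ is isotopic to $B$.

\emph{The link type.} Apply Lemma~\ref{lem:degree} to $\ell_3$ in the inner product and to $\ell_2$ in the outer product. Maps of degree one are surjective on fundamental groups, so we obtain surjections
\[
  \pi_1E(B)\cong\pi_1E(B')\longrightarrow\pi_1E(K)\longrightarrow\pi_1E(B).
\]
The exterior $E(B)$ is a surface bundle with $\chi(F)<0$, so it is irreducible with incompressible boundary. By Theorem~\ref{thm:3mfd}(i), both surjections are isomorphisms. Thus $\pi_1E(K)$ is freely indecomposable and not cyclic, and $E(K)$ is irreducible by prime decomposition and the Poincar\'e theorem. Its boundary is incompressible, because it maps diffeomorphically to $\partial E(B)$. Theorem~\ref{thm:3mfd}(ii) gives a diffeomorphism $E(K)\to E(B)$. Together with the map on tubular neighborhoods, it defines $\Psi$.

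\emph{The self-linking number.} Let $(Q,\mathcal A)$ be the outer product. Since $\mathcal A$ is holomorphic, $TQ|_{\mathcal A}$ is the sum of two complex line bundles, the tangent and normal bundles of $\mathcal A$. Trivialize the first by the circle direction, and the second by extending the page framing of $B$. This defines a relative Chern class $c_1\in H^2(Q,\mathcal A)$.

Along a cut over $Y_i$ we have $TQ=\langle\partial_t,R\rangle\oplus\ker\lambda_i$. The first summand is trivialized by $R$. Along the slice it is close to $T\mathcal A$, with $R$ close to the circle direction. So $c_1$ restricts to the relative Euler class of $\ker\lambda_i$ for the extended framing.

Put $F_1=\Psi^{-1}F$. Near $K$, the map $\Psi$ is the projection of a product structure on $(Q,\mathcal A)$, so $F_1$ induces the extended framing. Moreover $\Psi$ is homotopic to that projection as a map of pairs, so $[F_1]=[F]$ in $H_2(Q,\mathcal A)$. By \eqref{eq:sl} and (I1),
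\[
  \slk(K,F_1)=-\langle c_1,[F_1]\rangle=-\langle c_1,[F]\rangle=\slk(B,F)=-\chi(F).\qedhere
\]
\end{proof}

\section{Proof of symplectization rigidity}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
In case (a), all coefficients of the nonresonant open book are positive by Theorem~\ref{thm:openbooks}(i), so Proposition~\ref{prop:models} gives (H1). In case (b), Proposition~\ref{prop:anosov} gives (H2). In both cases $Y_0$ is aspherical and $\xi_0$ is weakly hypertight. Hence $\xi_1$ is tight by Proposition~\ref{prop:tightness}.

Take $K$ and $\Psi$ from Proposition~\ref{prop:binding}, and pull the open book $(B,F)$ back by $\Psi$. For small $\eta>0$, the contact structure $\ker(\lambda_1+\eta\beta_1)$ is isotopic to $\xi_1$. The link $K$ is positively transverse to it, with self-linking number $-\chi(F)$. By Theorem~\ref{thm:openbooks}(ii), the open book $(K,\Psi^{-1}F)$ supports $\xi_1$. It also supports $\Psi^*\xi_0$. Contact structures supported by the same open book are isotopic, so $(Y_1,\xi_1)\congcont(Y_0,\xi_0)$.
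\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A contactomorphism induces a symplectomorphism of symplectizations \cite[Lemma~2.1]{Iida1}. Conversely, suppose that the symplectizations are symplectomorphic. If both structures are overtwisted, they are contactomorphic by \cite[Theorem~1.2]{Iida1}.

Otherwise we may assume that $\xi_0$ is tight, and hence nonresonant. By Theorem~\ref{thm:openbooks}(i), Proposition~\ref{prop:models} and Theorem~\ref{thm:flow}, the structure $\xi_0$ is weakly hypertight and $Y_0$ is aspherical. Proposition~\ref{prop:tightness} shows that $\xi_1$ is tight. So $\xi_1$ is also nonresonant, and weakly hypertight for the same reason. Theorem~\ref{thm:tight}(a) completes the proof.
\end{proof}

\section{The resonant case}\label{sec:scope}

The set \eqref{eq:resonant} is small, but the contact structures it excludes are important. A tight nonresonant structure lives on an aspherical manifold, so the standard three-sphere, for instance, is not nonresonant. Every contact structure has a pseudo-Anosov open book, so removing the restriction from Theorem~\ref{thm:main} would answer Question~\ref{q:main} completely. We have not done this. In particular, we do not know whether an arbitrary tight structure can share its symplectization with an overtwisted one.

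A positive coefficient $c_\nu=k_\nu/n_\nu$ lies in \eqref{eq:resonant} exactly when $k_\nu$ divides $n_\nu$, and our argument then fails in one of two ways. If all $k_\nu\ge2$, the structure is still weakly hypertight and may serve as $\xi_1$ in Theorem~\ref{thm:tight}(a). However, the prongs of $B_\nu$ no longer rotate, and its free homotopy class may contain other orbits. If some $k_\nu=1$, the flow has a one-pronged orbit and may have contractible closed orbits. Planes can then split off in Proposition~\ref{prop:compact}. The index-one curves in Lemma~\ref{lem:cuts} may acquire additional punctures, and our proof that they preserve the link type no longer applies.

\begin{thebibliography}{99}

\bibitem{Barbot} T.~Barbot, \emph{Plane affine geometry and Anosov flows}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 871--889.

\bibitem{BF} T.~Barthelm\'e and S.~R. Fenley, \emph{Knot theory of $\R$-covered Anosov flows: homotopy versus isotopy of closed orbits}, J. Topol. \textbf{7} (2014), 677--696.

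\bibitem{BM} T.~Barthelm\'e and K.~Mann, \emph{Orbit equivalences of $\R$-covered Anosov flows and hyperbolic-like actions on the line}, Geom. Topol. \textbf{28} (2024), 867--899.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003), 799--888.

\bibitem{CP} J.~Chaidez and Y.~Pan, \emph{Pseudo-Anosov Reeb flows and contact structures}, preprint, 2025.

\bibitem{CW} A.~Cioba and C.~Wendl, \emph{Unknotted Reeb orbits and nicely embedded holomorphic curves}, J. Symplectic Geom. \textbf{18} (2020), 57--109.

\bibitem{CH08} V.~Colin and K.~Honda, \emph{Stabilizing the monodromy of an open book decomposition}, Geom. Dedicata \textbf{132} (2008), 95--103.

\bibitem{CH13} V.~Colin and K.~Honda, \emph{Reeb vector fields and open book decompositions}, J. Eur. Math. Soc. \textbf{15} (2013), 443--507.

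\bibitem{CC} A.~Cotton-Clay, \emph{Symplectic Floer homology of area-preserving surface diffeomorphisms}, Geom. Topol. \textbf{13} (2009), 2619--2674.

\bibitem{Courte} S.~Courte, \emph{Contact manifolds with symplectomorphic symplectizations}, Geom. Topol. \textbf{18} (2014), 1--15.

\bibitem{Dragnev} D.~L. Dragnev, \emph{Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations}, Comm. Pure Appl. Math. \textbf{57} (2004), 726--763.

\bibitem{EVHM} J.~B. Etnyre and J.~Van Horn-Morris, \emph{Fibered transverse links and the Bennequin bound}, Int. Math. Res. Not. (2011), 1483--1509. Numbering as in arXiv:0803.0758.

\bibitem{Fenley} S.~R. Fenley, \emph{Anosov flows in $3$-manifolds}, Ann. of Math. \textbf{139} (1994), 79--115.

\bibitem{FM} S.~R. Fenley and L.~Mosher, \emph{Quasigeodesic flows in hyperbolic $3$-manifolds}, Topology \textbf{40} (2001), 503--537.

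\bibitem{Fried} D.~Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology \textbf{22} (1983), 299--303.

\bibitem{Gordon} C.~McA. Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. \textbf{257} (1981), 157--170.

\bibitem{Hempel} J.~Hempel, \emph{Residual finiteness for $3$-manifolds}, Combinatorial group theory and topology, Ann. of Math. Stud. 111, Princeton Univ. Press, 1987, 379--396.

\bibitem{Hofer} H.~Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. \textbf{114} (1993), 515--563.

\bibitem{HWZ} H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Properties of pseudo-holomorphic curves in symplectisations II: embedding controls and algebraic invariants}, Geom. Funct. Anal. \textbf{5} (1995), 270--328.

\bibitem{HKM} K.~Honda, W.~H. Kazez, and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007), 427--449.

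\bibitem{Iida1} N.~Iida, \emph{The three-dimensional symplectization question for overtwisted contact structures}, arXiv:2608.24942.

\bibitem{Iida2} N.~Iida, \emph{The three-dimensional symplectization question for small Seifert $L$-spaces and further classes}, arXiv:2609.29534.

\bibitem{Marty} T.~Marty, \emph{Skewed Anosov flows are orbit equivalent to Reeb-Anosov flows in dimension $3$}, arXiv:2301.00842.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{Introduction to symplectic topology}, 3rd ed., Oxford Univ. Press, 2017.

\bibitem{MW} M.~J. Micallef and B.~White, \emph{The structure of branch points in minimal surfaces and in pseudoholomorphic curves}, Ann. of Math. \textbf{141} (1995), 35--85.

\bibitem{Robinson} R.~C. Robinson, \emph{Generic properties of conservative systems}, Amer. J. Math. \textbf{92} (1970), 562--603.

\bibitem{Siefring} R.~Siefring, \emph{Intersection theory of punctured pseudoholomorphic curves}, Geom. Topol. \textbf{15} (2011), 2351--2457.

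\bibitem{Waldhausen} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\bibitem{WendlEmb} C.~Wendl, \emph{Compactness for embedded pseudoholomorphic curves in $3$-manifolds}, J. Eur. Math. Soc. \textbf{12} (2010), 313--342.

\bibitem{WendlSFT} C.~Wendl, \emph{Lectures on symplectic field theory}, arXiv:1612.01009.

\bibitem{Zung} J.~Zung, \emph{Pseudo-Anosov representatives of stable Hamiltonian structures}, arXiv:2410.02186.

\end{thebibliography}

\end{document}
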